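\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\ii}{\mathrm i}
\newcommand{\sfS}{\mathsf S}
\newcommand{\sfT}{\mathsf T}

\title[Hempel pairs with equal Turaev--Viro invariants]{A congruence criterion for Hempel pairs with equal Turaev--Viro invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K31; Secondary 57K16}
\keywords{periodic mapping class, Seifert fiber space, Turaev--Viro invariant}

\begin{document}

\begin{abstract}
A periodic surface map and a coprime power of it form a Hempel pair. In each prime order at least $5$, Liu found such pairs whose mapping tori are not homeomorphic but share all $\SU(2)$ and $\SO(3)$ Turaev--Viro invariants. We show that this happens in every order that admits a nontrivial pair. Moreover, we determine all pairs with equal invariants when the map has a fixed point or has prime power order. The answer is a list of congruences, with one sporadic exception of order $60$. For an arbitrary periodic map, we determine the group of undetected exponents up to a quotient of exponent two.
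\end{abstract}

\maketitle

\section{Introduction}

Fix a closed connected orientable surface $S$ of genus at least $2$, and an orientation-preserving homeomorphism $f$ of $S$ of finite order $d$. For $k$ coprime to $d$, the mapping classes of $f$ and $f^k$ form a \emph{Hempel pair} of order $d$. Hempel showed that the mapping tori $M_f$ and $M_{f^k}$ have profinitely isomorphic fundamental groups \cite{Hempel}. The pair is \emph{nontrivial} when these manifolds are not homeomorphic. This requires $k\not\equiv\pm1\bmod d$, and hence $d\geq5$ and $d\neq6$.

Liu asked whether the $\SU(2)$ and $\SO(3)$ Turaev--Viro invariants tell $M_f$ and $M_{f^k}$ apart. He constructed distinguishable pairs of every possible order, and indistinguishable nontrivial pairs of every prime order $p\geq5$ \cite[Theorem 1.1]{Liu}. Related questions were studied by Sokolov for lens spaces \cite{Sokolov}, by Funar for torus bundles \cite{Funar}, and by Yang for surface bundles with regularly isomorphic profinite completions \cite{Yang}.

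We call $k$ \emph{invisible} for $f$ if $M_f$ and $M_{f^k}$ have the same $\SU(2)$ and $\SO(3)$ Turaev--Viro invariants at all roots of unity. Our first theorem completes the range of orders in Liu's theorem.

\begin{theorem}\label{main_orders}\
\begin{enumerate}
\item For every $d\geq5$ other than $6$, there is a map $f$ of order $d$ for which every $k$ coprime to $d$ is invisible, while the $\varphi(d)/2$ manifolds $M_{f^k}$, $k\in(\Z/d\Z)^\times/\{\pm1\}$, are pairwise non-homeomorphic.
\item Some Hempel pair of order $d$ is distinguished by an $\SO(3)$ Turaev--Viro invariant if and only if the odd part of $d$ is at least $5$.
\end{enumerate}
\end{theorem}

Our main purpose is to decide which $k$ are invisible for a given $f$. Let
$$(g;(a_1,b_1),\dots,(a_n,b_n)),\qquad a_j\geq2,$$
be a Seifert symbol of $M_f$. Put $a=\mathrm{lcm}(a_1,\dots,a_n)$, and let $c_j$ be an inverse of $b_j$ modulo $a_j$. For a divisor $e$ of $a$, put $e_j=\gcd(e,a_j)$ and
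$$\hat c_j=\begin{cases}c_j+e/2&\text{if $4\mid e$ and $a_j/e_j$ is even},\\ c_j&\text{otherwise}.\end{cases}$$
We call $e$ \emph{coherent} if there are an integer $c$ and signs $\nu_j=\pm1$ with
\begin{equation}\label{coherent}
\nu_jc\equiv\hat c_j\bmod e_j\qquad(j=1,\dots,n).
\end{equation}
An index $j$ is \emph{free} if $e_j\leq2$. Join two of the other indices $i,j$ by an edge if $\gcd(e_i,e_j)\geq3$. The components of this graph are the \emph{blocks} of $e$, and $e$ is \emph{connected} if it has exactly one block.

For a connected coherent divisor $e$, put $e^\flat=e/2$ if both of the following hold:
\begin{itemize}
\item $4\mid e$, and no $e_j$ equals $2$;
\item $a/e$ is even, or $n-\sum_j\nu_j/a_j$ has odd numerator in lowest terms.
\end{itemize}
Otherwise put $e^\flat=e$. We call $k$ \emph{compatible} if
$$k\equiv\pm1\bmod e^\flat\quad\text{for every connected coherent divisor $e$ of $a$}.$$
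The sign may depend on $e$.

\begin{theorem}\label{main_criterion}
Suppose that the orbifold $S/\langle f\rangle$ is not the sphere $S^2(6,60,60)$ with three cone points of these orders.
\begin{enumerate}
\item If $f$ has a fixed point or $d$ is a prime power, then $k$ is invisible if and only if it is compatible. More generally, this holds whenever all coherent divisors $e\geq3$ are connected.
\item For arbitrary $f$, every invisible $k$ is compatible, and the square of every compatible $k$ is invisible.
\end{enumerate}
If $S/\langle f\rangle=S^2(6,60,60)$, then $k$ is invisible if and only if $k\equiv\pm1\bmod12$.
\end{theorem}

For instance, let $d$ be prime, $n\geq1$ and $k\not\equiv\pm1\bmod d$. Then the pair is distinguished exactly when all the $b_j$ agree up to sign modulo $d$. The last case of the theorem is a true exception (Example \ref{ex_sporadic}).

Disconnected divisors can impose further conditions. For a block $B$ of a coherent divisor, put $e_B=\mathrm{lcm}_{j\in B}\,e_j$. Define its \emph{charge}, up to sign, as $\alpha_B=\sum_{j\in B}\nu_j/a_j$. A \emph{charged pair} is an ordered pair of distinct blocks of one odd coherent divisor, both of nonzero charge.

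\begin{theorem}\label{main_charge}
Suppose $4\nmid a$. If $k$ is compatible and $k\equiv\pm1\bmod e_Be_{B'}$ for every charged pair $(B,B')$, then $k$ is invisible. The converse holds under either of these assumptions:
\begin{enumerate}
\item there is no charged pair for which $e_{B'}$ divides the numerator of $\alpha_B$;
\item $g$ exceeds a bound that depends only on the pairs $(a_j,b_j)$.
\end{enumerate}
\end{theorem}

We have not been able to remove these two assumptions. Also, when $4\mid a$ and some coherent divisor has several blocks, we give no exact criterion. In those cases the group of compatible exponents modulo invisible ones is an elementary abelian $2$--group, which we leave undetermined.

For $e=a$, the system \eqref{coherent} appears in Liu's vanishing theorem for equal cone orders \cite[Theorem 1.2]{Liu}, and in Marasinghe's work on the volume conjecture \cite[Theorem 1.3]{Marasinghe}. The Galois argument of Lemma \ref{reduction} is taken from \cite[Section 6]{DK} and \cite[Section 5]{Liu}. Liu's argument covers the levels that are divisible by $a$ or coprime to $a$, which suffices for prime order. We treat all levels by combining Hansen's formula \cite{Hansen} with the familiar description of the torus representation as a Weil representation (compare \cite{Jeffrey}). Necessity is then proved by finding a Galois conjugate of some invariant that is strictly larger than the others.

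Sections \ref{Sec-tori} and \ref{Sec-tv} collect what we need about mapping tori and about the invariants. Section \ref{Sec-calculation} computes the invariants at all levels. Theorem \ref{main_criterion} is proved in Section \ref{Sec-detection}, Theorem \ref{main_orders} in Section \ref{Sec-examples}, and Theorem \ref{main_charge} in Appendix \ref{Sec-charge}.

\section{Periodic mapping tori}\label{Sec-tori}

The following facts are standard; see \cite{Hempel}, \cite[Section 2]{Liu} and \cite{Orlik}. The manifold $M_f$ is Seifert fibered over $S/\langle f\rangle$, and its symbol satisfies
\begin{equation}\label{euler}
b_1/a_1+\dots+b_n/a_n=0.
\end{equation}
The $a_j$ are the orders of the nontrivial point stabilizers, one for each orbit. Thus $a\mid d$, and a fixed point of $f\neq\mathrm{id}$ gives $a_j=d$ for some $j$. Conversely, every symbol satisfying \eqref{euler} comes from a map of order $a$ on a surface of genus $1+(g-1)a+\sum_j(1-1/a_j)a/2$.

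Passing from $f$ to $f^k$ multiplies every $b_j$ by an inverse of $k$ modulo $d$, so it multiplies every $c_j$ by $k$. The manifolds $M_{f^k}$ and $M_{f^l}$ are homeomorphic exactly when the multisets $\{(a_j,kc_j\bmod a_j)\}$ and $\{(a_j,\pm lc_j\bmod a_j)\}$ agree, for one choice of a common sign. We write
$$m=n+2g-2.$$
Since the base is hyperbolic, $m\geq1$.

\begin{lemma}\label{blocks}
Let $e$ be coherent, and let $(c,\nu)$ solve \eqref{coherent}.
\begin{enumerate}
\item The integer $c$ is coprime to $e$, and the signs on each block are unique up to a simultaneous change. If $e$ is connected, $e^\flat$ does not depend on the solution.
\item Every block has at least two elements.
\item The same $(c,\nu)$ solves \eqref{coherent} for every odd divisor of $e$, and for the largest power of $2$ dividing $e$. If $e$ is odd and $a$ is even, then $2e$ is coherent and has the same blocks.
\end{enumerate}
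\end{lemma}

\begin{proof}
(1) Each $\hat c_j$ is a unit modulo $e_j$, and $e=\mathrm{lcm}_j\,e_j$. Along an edge, the congruence $\nu_i\hat c_i\equiv\nu_j\hat c_j\bmod\gcd(e_i,e_j)$ determines $\nu_i\nu_j$. If $4\mid e$ and no $e_j$ equals $2$, then $a_j$ is odd for every free $j$. So the evenness of the numerator of $n-\sum\nu_j/a_j$ is unaffected by changing one free sign, or by changing all signs.

(2) Take $j$ in the block. Choose an odd prime $p\mid e_j$, or take $p=2$ if $4\mid e_j$. By \eqref{euler}, the largest power of $p$ dividing $a$ divides at least two of the $a_i$. Those indices lie in the block.

(3) This follows by reducing \eqref{coherent}, and for $2e$ by choosing $c$ odd.
\end{proof}

\section{Turaev--Viro invariants}\label{Sec-tv}

As in \cite[Section 3]{Liu}, we write $\TV_{r,s}$ for the $\SU(2)$ invariant at $q^{1/2}=\exp(\pi\ii s/r)$, where $r\geq3$ and $s$ is coprime to $r$. For $r$ odd and $s$ even, $\TV'_{r,s}$ denotes the $\SO(3)$ invariant.

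\begin{notation}
A \emph{modulus} is an integer $L$ that is odd and at least $3$, or divisible by $4$ and at least $8$. Put
$$
\begin{array}{llll}
r=L,&\omega=-\exp(\pi\ii/r),&t_L=\TV'_{r,r-1}&\text{if $L$ is odd},\\
r=L/2,&\omega=\exp(\pi\ii/r),&t_L=\TV_{r,1}&\text{if $4\mid L$}.
\end{array}
$$
In both cases $\omega$ has order $L$. Let $\xi$ be the $L$-th root of unity with $\xi^4=\omega$ if $L$ is odd, and let $\xi=\exp(\pi\ii/4r)$ otherwise. Put $\eta=\xi^2$, so that $\eta^2=\omega$.
\end{notation}

\begin{lemma}\label{reduction}
The exponent $k$ is invisible if and only if $t_L(M_f)=t_L(M_{f^k})$ for every modulus $L$. In that case $t_L(M_{f^l})=t_L(M_{f^{kl}})$ for every $l$ coprime to $d$.
\end{lemma}

\begin{proof}
The number $\TV_{r,s}(M_f)$ is the trace of $f$ in a linear representation of the mapping class group \cite[Lemma 3.8]{Liu}. Hence $\TV_{r,s}(M_{f^l})$ is its image under the Galois automorphism raising $d$-th roots of unity to the power $l$.

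The invariants $\TV_{3,1}$ and $\TV_{3,2}$ are rational, so they do not depend on $l$, and $\TV_{3,2}\neq0$. For odd $r$, the invariant $\TV_{r,s}$ equals $\TV_{3,2}\TV'_{r,s}$ if $s$ is even and $\TV_{3,1}\TV'_{r,r-s}$ if $s$ is odd; see \cite[Theorem 2.9]{DKY} and \cite[Lemma 3.4]{Liu}. Finally, $\TV'_{r,s}$ is obtained from $\TV'_{r,r-1}$ by a Galois automorphism that is independent of the manifold. The same is true of $\TV_{r,s}$ and $\TV_{r,1}$ for even $r$. Both assertions follow.
\end{proof}

For integers $p,q$, define a unitary operator on functions $\Z/L\Z\to\mathbb C$ by
$$\big(W(p,q)\psi\big)(\gamma)=\eta^{q(2\gamma+p)}\psi(\gamma+p).$$
Note that $W(p,q)^t=W(tp,tq)$ for all $t\in\Z$.

\begin{lemma}\label{hansen}
There are unit vectors $\psi_j$ with $W(a_j,b_j)\psi_j=\omega\psi_j$ such that
$$t_L(M_f)=\frac{L^m}{4}\Bigg|\sum_{\gamma\bmod L,\ r\nmid\gamma}\frac{\prod_j\big(\psi_j(\gamma)-\psi_j(-\gamma)\big)}{(\omega^\gamma-\omega^{-\gamma})^m}\Bigg|^2.$$
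\end{lemma}

\begin{proof}
The invariant $t_L$ is the squared absolute value of a Reshetikhin--Turaev invariant, normalized to be $1$ on $S^2\times S^1$; see \cite[Chapter VII]{Turaev} and \cite[Lemma 3.7]{Liu}. The colors are $\gamma=1,\dots,r-1$, with only odd $\gamma$ allowed when $L$ is odd. The modular matrices are
$$\sfS_{\gamma\delta}=2L^{-1/2}\sin(\pi\gamma\delta/r),\qquad\sfT=\mathrm{diag}\big(\eta^{\gamma^2-1}\big).$$
Write $a_j/b_j=p_1-1/(p_2-\cdots-1/p_t)$ and $U_j=\sfS\sfT^{p_1}\sfS\cdots\sfT^{p_t}\sfS$. The formula for Seifert manifolds in \cite[Section 4]{Hansen}, valid for any modular category, gives
$$t_L(M_f)=\Big|\sum_\gamma\sfS_{1\gamma}^{-m}\prod_j(U_j)_{\gamma1}\Big|^2.$$

The functions $\mathbf 1_{\{\gamma\}}-\mathbf 1_{\{-\gamma\}}$, with $\gamma$ a color, form a basis of the odd functions on $\Z/L\Z$. Up to scalars of absolute value $1$, the matrices $\sfS$ and $\sfT$ represent the Fourier transform with kernel $L^{-1/2}\omega^{\gamma\delta}$ and multiplication by $\eta^{\gamma^2}$. These two operators commute with $\gamma\mapsto-\gamma$. They conjugate $W(p,q)$ to $W(q,-p)$ and $W(p,q-p)$, respectively. So the word $U_j$ conjugates $W(0,1)$ to $W(a_j,b_j)^{\pm1}$. Take $\psi_j=U_j\mathbf 1_{\{\pm1\}}$ with the same sign. Then $(U_j)_{\gamma1}$ equals $\psi_j(\gamma)-\psi_j(-\gamma)$ up to a constant phase. The summand in the statement is even in $\gamma$, because $m\equiv n\bmod2$. The formula follows.
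\end{proof}

We shall also use an elementary inequality. For $h\nmid c$, write
$$[x]_{c/h}=\frac{\sin(\pi xc/h)}{\sin(\pi c/h)}.$$

\begin{lemma}\label{sine}
For every integer $x$ we have $|[x]_{c/h}|\leq|[x]_{1/h}|$. The inequality is strict if $x\not\equiv0,\pm1$ and $c\not\equiv\pm1\bmod h$.
\end{lemma}

\begin{proof}
We may assume $2\leq x,c\leq h/2$. The function $\sin x\theta/\sin\theta=\sum_{v=0}^{x-1}\cos((x-1-2v)\theta)$ is nonnegative and strictly decreasing on $(0,\pi/x]$. This settles the case $xc\leq h$. If $xc>h$, then $|[x]_{c/h}|\leq h/2c<x/2<2x/\pi\leq[x]_{1/h}$.
\end{proof}

\section{Calculation}\label{Sec-calculation}

In this section $L$ is a modulus and $e=\gcd(L,a)$. Thus $e_j=\gcd(L,a_j)$.

\begin{lemma}\label{support}
Put $\delta=e/2$ if $4\mid e$ and $L/e$ is odd, and $\delta=0$ otherwise. The support of $\psi_j$ is the class $\hat c_j+\delta\bmod e_j$, and $|\psi_j|=\sqrt{e_j/L}$ there.
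\end{lemma}

\begin{proof}
Raise the eigenvalue equation to the power $t=L/e_j$. On the support of $\psi_j$ we obtain
$$\omega^{t(b_j\gamma-1)}\,(\eta^L)^{tb_ja_j/e_j}=1.$$
The second factor is $-1$ if $L$ is even and has the same $2$--adic valuation as $a_j$, and it is $1$ otherwise. As $\omega^t$ has order $e_j$, we get $\gamma\equiv c_j+e_j/2$ in the first case and $\gamma\equiv c_j\bmod e_j$ in the second. In both cases this is the stated class. Translation by $a_j$ preserves $|\psi_j|$ and is transitive on the class.
\end{proof}

When $e$ is coherent, fix signs $\nu_j$ as in \eqref{coherent}, with $\nu_j=1$ for free $j$. Let $F$ be the set of free indices. A \emph{part} is a block or a singleton in $F$. For a part $P$, put
$$a_P=\mathrm{lcm}_{j\in P}\,a_j,\quad e_P=\gcd(L,a_P),\quad E_P=\sum_{j\in P}\frac{b_j}{a_j},\quad\alpha_P=\sum_{j\in P}\frac{\nu_j}{a_j}.$$
The denominator of $2E_P$ is coprime to $L$. Indeed, let $q\mid L$ be an odd prime or $4$. All indices with $q\mid a_j$ lie in a single block, and $\sum_PE_P=0$.

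\begin{lemma}\label{formula}
If $e$ is not coherent, then $t_L(M_{f^k})=0$ for all $k$ coprime to $d$. If $e$ is coherent, there are integers $y_P$ such that
\begin{equation}\label{y}
\eta^{a_Py_P}=\omega^{a_P\alpha_P},\qquad\text{and}\quad y_P\equiv2E_P\bmod2\ \text{ if }4\mid L.
\end{equation}
For any such integers,
\begin{equation}\label{general}
t_L(M_{f^k})=C\Bigg|\sum_{\gamma\bmod L,\ r\nmid\gamma}\frac{1}{(\omega^\gamma-\omega^{-\gamma})^m}\prod_P\sum_{\substack{\epsilon=\pm1\\ \epsilon\gamma\equiv kc_0\bmod e_P}}\epsilon^{|P|}\eta^{\epsilon y_P\gamma}\Bigg|^2.
\end{equation}
Here the constant $C>0$ and the unit $c_0\bmod e$ do not depend on $k$.
\end{lemma}

\begin{proof}
First let $k=1$. Expand the product in Lemma \ref{hansen}. By Lemma \ref{support}, a term $\prod_j\psi_j(\mu_j\gamma)$ is nonzero only if $(\gamma+\delta,\mu)$ solves \eqref{coherent}. This proves the vanishing.

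Now let $(c,\nu)$ be a solution, and put $c_0=c+\delta$. The function $\Psi_P(\gamma)=\prod_{j\in P}\psi_j(\nu_j\gamma)$ is supported on the class $c_0\bmod e_P$ and has constant absolute value there. The signs on a block are unique up to a simultaneous change, so
$$\prod_{j\in P}\big(\psi_j(\gamma)-\psi_j(-\gamma)\big)=\pm\big(\Psi_P(\gamma)+(-1)^{|P|}\Psi_P(-\gamma)\big).$$
The function $\psi_j(\nu_j\gamma)$ has eigenvalue $\omega^{\nu_j}$ for $W(a_j,b_j)$. Raise this equation to the power $a_P/a_j$ and multiply over $j\in P$. The result is
$$\eta^{a_PE_P(2\gamma+a_P)}\Psi_P(\gamma+a_P)=\omega^{a_P\alpha_P}\Psi_P(\gamma).$$

Define $\Xi_P(\gamma)=\xi^{2E_P\gamma^2}\Psi_P(\gamma)$ for $\gamma\in\Z$, reading $2E_P$ modulo the order of $\xi$. Then $\Xi_P(\gamma+a_P)=\omega^{a_P\alpha_P}\Xi_P(\gamma)$. If $L$ is odd, $\Xi_P$ has period $L$. If $4\mid L$, then
$$\Xi_P(\gamma+L)=(-1)^{2E_P\gamma}\,\Xi_P(\gamma)=(-1)^{2E_P}\,\Xi_P(\gamma),$$
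because the support consists of odd integers whenever $2E_P$ is odd. Therefore translation by $e_P$ multiplies $\Xi_P$ by a scalar, which is a power $\eta^{e_Py_P}$ of $\eta^{e_P}$. The exponents $y_P$ with this property are exactly those satisfying \eqref{y}. On its support, $\Xi_P$ is thus a constant multiple of $\eta^{y_P\gamma}$. The factors $\xi^{2E_P\gamma^2}$ are even in $\gamma$, and their product is $1$ by \eqref{euler}. This gives \eqref{general} for $k=1$.

Passing to $f^k$ multiplies all the supporting classes by $k$; note that $k$ is odd if $a$ is even. It does not change coherence, the signs $\nu_j$, the conditions \eqref{y}, or the absolute values of the constants.
\end{proof}

For a free index, \eqref{y} is solved as follows. If $e_j=1$, take $y_j=2x_j$ with $a_jx_j\equiv1\bmod L$. If $e_j=2$, take $y_j$ with $(a_j/2)y_j\equiv1\bmod L$; it is odd. When $4\mid L$, the sum of all the $y_P$ is even.

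Suppose that $e$ is connected and coherent, and write $y$ for the exponent of its block. The two signs for this block contribute equally to \eqref{general}, by the symmetry $\gamma\mapsto-\gamma$. Hence $t_L(M_{f^k})=4C|Z_L(kc_0)|^2$, where for $c$ coprime to $e$ we put
\begin{equation}\label{Z}
Z_L(c)=\sum_{\substack{\gamma\bmod L\\ \gamma\equiv c\bmod e}}\frac{\eta^{y\gamma}\prod_{j\in F}(\eta^{y_j\gamma}-\eta^{-y_j\gamma})}{(\omega^\gamma-\omega^{-\gamma})^m}.
\end{equation}

\begin{lemma}\label{descent}
Let $e$ be connected and coherent, with no $e_j$ equal to $2$. Assume that $L$ is odd or $4\mid e$.
\begin{enumerate}
\item If $L/e$ is even and $e^\flat=e/2$, then $Z_L=0$.
\item Otherwise, put $h=\gcd(e,r)$ and $Q=\exp(2\pi\ii/r)$. There is an integer $z$ such that $|Z_L|$ is a positive constant multiple of $|Y|$, where
$$Y(c)=\sum_{\substack{\gamma\bmod r\\ \gamma\equiv c\bmod h}}\frac{Q^{z\gamma}\prod_{j\in F}(1-Q^{x_j\gamma})}{(1-Q^\gamma)^m}.$$
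\end{enumerate}
\end{lemma}

\begin{proof}
If $4\mid L$, then $y$ is even. If $L$ is odd, we may choose it even. Up to a constant sign, the summand of \eqref{Z} is
$$\omega^{w\gamma}\prod_{j\in F}(1-Q^{x_j\gamma})\big/(1-Q^\gamma)^m,\qquad w=y/2-\sum_{j\in F}x_j+m.$$

Suppose that $L/e$ is odd. Adding $L/e$ to $w$ multiplies the sum by $\omega^{cL/e}$, so we may assume $w=2z$. Reduction modulo $r$ is a bijection between the two ranges of summation. This gives (2).

Suppose that $L/e$ is even. Then $a/e$ is odd and $h=e$. By \eqref{y},
$$a\Big(y/2+\sum_{j\in F}x_j\Big)\equiv a\sum_{j=1}^n\nu_j/a_j\bmod L.$$
Dividing by $e$, we see that $w$ is even exactly when $n-\sum\nu_j/a_j$ has even numerator, that is, when $e^\flat=e$. The shift $\gamma\mapsto\gamma+r$ preserves the range of \eqref{Z} and multiplies the summand by $(-1)^w$. Both assertions follow.
\end{proof}

\begin{lemma}\label{sufficient}
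We have $t_L(M_f)=t_L(M_{f^k})$ in each of these cases: $e$ is not coherent; $k\equiv\pm1\bmod e$; or $e$ is connected and coherent, and $k\equiv\pm1\bmod e^\flat$.
\end{lemma}

\begin{proof}
We may change the sign of $k$, since $M_{f^{-k}}\cong M_{f^k}$. Lemma \ref{formula} gives the first two cases. If $e^\flat=e/2$, Lemma \ref{descent} shows that $|Z_L(c)|$ depends only on $c\bmod e/2$.
\end{proof}

\section{Detection}\label{Sec-detection}

We now prove Theorem \ref{main_criterion}. In the next three lemmas, $k$ is invisible and $e$ is a connected coherent divisor. Every unit modulo $e$ lifts to a unit modulo $d$. So Lemma \ref{reduction} gives
\begin{equation}\label{invariance}
|Z_L(kc)|=|Z_L(c)|\qquad\text{whenever $\gcd(L,a)=e$ and $\gcd(c,e)=1$}.
\end{equation}
Put $m'=m-|F|$. By Lemma \ref{blocks}(2) we have $m'\geq0$. Equality holds exactly when $g=0$ and the block has two elements.

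\begin{lemma}\label{even_free}
If $4\mid e$ and some $e_j$ equals $2$, then $k\equiv\pm1\bmod e$.
\end{lemma}

\begin{proof}
Suppose not; then $e\geq8$. Let $s\geq1$ be the number of indices with $e_j=2$. Take $L=2r=eN$ with $N$ coprime to $2a$. Up to a positive constant, the summand of \eqref{Z} has absolute value $V(\gamma)P(\gamma)|\sin(\pi\gamma/r)|^{-s}$, where
$$V(\gamma)=\frac{\prod_{e_j=1}|[x_j]_{\gamma/r}|}{|\sin(\pi\gamma/r)|^{m'}},\qquad P(\gamma)=\prod_{e_j=2}|\sin(\pi y_j\gamma/L)|.$$
Both functions are even. The function $V$ has period $r$, and Lemma \ref{sine} gives $V(\gamma)\leq V(1)\neq0$. The shift $\gamma\mapsto\gamma+r$ turns each sine in $P$ into a cosine. Choose $c\in\{1,1+r\}$ with the larger value of $P$.

Let $s=1$, and take $N=1$, so that \eqref{Z} has a single term. We have $P(1)^2+P(1+r)^2=1$. Also $P(1)\neq P(1+r)$, because $y_j$ is a unit modulo $e\geq8$. Thus $P(c)>1/\sqrt2$. If $kc\equiv\pm1\bmod r$, then $P(kc)$ is the smaller of these two values. Otherwise, as $kc$ is odd and $r$ is even, we have $r\geq6$ and $|\sin(\pi kc/r)|\geq\sin(3\pi/r)\geq2\sin(\pi/r)$. Either way $|Z_L(kc)|<|Z_L(c)|$, contrary to \eqref{invariance}.

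Let $s\geq2$. Then $P(\gamma)+P(\gamma+r)\leq1$, by the Cauchy--Schwarz inequality. The four classes $\pm c,\pm kc\bmod e$ are distinct, so $Z_L(c)$ and $Z_L(kc)$ together involve at most one member of each pair $\pm\gamma$. Hence $|Z_L(c)|-|Z_L(kc)|$ is at least a positive multiple of
\begin{equation}\label{gap}
|P(1)-P(1+r)|-\sum_{\substack{3\leq\gamma\leq r/2\\ \gamma\text{ odd}}}\left(\frac{\sin(\pi/r)}{\sin(\pi\gamma/r)}\right)^s.
\end{equation}
By dominated convergence, as $N\to\infty$ the sum tends to
$$3^{-s}+5^{-s}+\cdots\leq3^{2-s}(\pi^2/8-1)<2^{1-s}.$$

For $e_j=2$, the numbers $a_j'=a_j/2$ are odd and coprime to $e$. We may therefore let $N\to\infty$ with $L$ in any prescribed unit class modulo their least common multiple.

If all $a_j'\geq3$, prescribe $L\equiv2$. Then $y_j=(1+L(a_j'-1)/2)/a_j'$ is a valid choice, and
$$|P(1)-P(1+r)|\to\prod\cos\frac{\pi}{2a_j'}-\prod\sin\frac{\pi}{2a_j'}\geq\frac{3^{s/2}-1}{2^s}\geq2^{1-s}.$$
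If some $a_j'=1$, prescribe $L\equiv-1$ and take $y_j=(1+L)/a_j'$. Then $P(1)\to0$ and $P(1+r)\to\prod|\cos(\pi/a_j')|\geq2^{1-s}$. In both cases \eqref{gap} is eventually positive, contrary to \eqref{invariance}.
\end{proof}

\begin{lemma}\label{list}
Suppose that $e$ is odd or divisible by $4$, that no $e_j$ equals $2$, and that $k\not\equiv\pm1\bmod e^\flat$. Then $g=0$, the block has two elements, and $(e;(a_j)_{j\in F})$ is one of
$$(5;4),\quad(5;6),\quad(5;14),\quad(5;6,6),\quad(7;6).$$
\end{lemma}

\begin{proof}
Put $h=e^\flat$, so $h\geq5$ and $h\neq6$. For $N$ coprime to $2a$, let $r=hN$. Let $L=r$ if $e$ is odd and $L=2r$ otherwise. Then $\gcd(L,a)=e$ and $\gcd(e,r)=h$, and Lemma \ref{descent}(2) applies. Thus $|Y(k)|=|Y(1)|$. After changing $z$ and the sign of $Y$, we may normalize the $x_j$ by
$$1\leq x_j\leq r/2,\qquad a_jx_j\equiv\pm1\bmod r.$$

\emph{Step 1: the smallest level.} For $N=1$,
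$$|Y(c)|=|2\sin(\pi c/h)|^{-m'}\prod_{j\in F}|[x_j]_{c/h}|.$$
Lemma \ref{sine} forces $m'=0$ and $x_j=1$ for all $j\in F$. So $g=0$, the block has two elements, and $a_j\equiv\pm1\bmod h$ for all $j\in F$. Also $|F|=m\geq1$.

\emph{Step 2: positivity.} Put $X=\sum_{j\in F}(x_j-1)$. We claim that for every $N$ as above,
\begin{equation}\label{one_point}
\text{at most one integer in $[0,X]$ is congruent to $-z$ modulo $N$.}
\end{equation}
For $1\leq K,x\leq r-1$, the fusion rule expresses $[K]_{\gamma/r}[x]_{\gamma/r}$ as the sum of $[K']_{\gamma/r}$ over
$$K'=|K-x|+1,\ |K-x|+3,\ \dots,\ \min(K+x-1,\,2r-1-K-x).$$
Thus $\prod_{j\in F}[x_j]_{\gamma/r}=\sum_{K=1}^{r-1}n_K[K]_{\gamma/r}$, with integers $n_K\geq0$ that vanish unless $K\equiv X+1\bmod2$.

Put $R=\lfloor r/2\rfloor$. If $X+1\leq R$, then $n_{X+1}>0$. Otherwise $n_R+n_{R+1}>0$. This follows by induction on the number of factors. Indeed, if $K\leq R+1$, $x\leq R$ and $K+x-1\geq R$, then the displayed progression starts at or below $R+1$ and ends at or above $R$.

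Let $A_K$ be the set of $K$ consecutive integers centered at $X/2$. Since $m=|F|$, the summand of $Y$ is $\sum_Kn_K\sum_{v\in A_K}Q^{(v+z)\gamma}$. Summing over $\gamma$ gives
$$Y(c)=N\sum_Kn_K\sum_{t\in I_K}\exp(2\pi\ii ct/h),\qquad I_K=\{t\in\Z: tN-z\in A_K\}.$$
The sets $I_K$ consist of the integers in concentric real intervals. A substitution $t\mapsto\pm t+t_0$ does not affect $|Y|$, so we may put their center in $[0,1/2]$. Then $I_K$ is an initial segment of $0,1,-1,2,-2,\dots$, of some length $\ell_K\leq h$. Let $O_c$ and $E_c$ be the sums of $n_K[\ell_K]_{c/h}$ over odd and over even $\ell_K$, respectively. We obtain
$$|Y(c)/N|^2=O_c^2+E_c^2+2O_cE_c\cos(\pi c/h).$$
By Lemma \ref{sine}, $|O_k|\leq O_1$ and $|E_k|\leq E_1$. If some $K$ had $n_K>0$ and $2\leq\ell_K\leq h-2$, one of these inequalities would be strict, giving $|Y(k)|<|Y(1)|$. So there is no such $K$.

As $h\geq5$, we have $2N\leq R$ and $R+1\leq(h-2)N$. Therefore $n_R=n_{R+1}=0$. It follows that $X+1\leq R$ and $\ell_{X+1}\leq1$, which is \eqref{one_point}.

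\emph{Step 3: large levels.} The number $D=\mathrm{lcm}_{j\in F}\,a_j$ is coprime to $h$. Given a unit $u\bmod D$, let $N\to\infty$ with $ur\equiv1\bmod D$. Then $x_j\equiv\pm(ur-1)/a_j\bmod r$. So $x_j/r$ tends to the distance $\|u/a_j\|$ from $u/a_j$ to $\Z$. Since \eqref{one_point} implies $X<2N$,
\begin{equation}\label{small}
\sum_{j\in F}\|u/a_j\|\leq2/h\leq2/5\qquad\text{for every unit $u\bmod D$}.
\end{equation}
By Step 1, each free $a_j$ is at least $4$. For $A\geq4$, the maximum of $\|u/A\|$ over units is $\frac12-\frac1{2A}$, $\frac12-\frac1A$ or $\frac12-\frac2A$, according as $A$ is odd, divisible by $4$, or twice an odd number. It is at most $2/5$ only in these cases:
$$\begin{array}{c|ccccccc}
A&4&5&6&8&10&14&18\\ \hline
\max&1/4&2/5&1/6&3/8&3/10&5/14&7/18
\end{array}$$
The conditions $A\equiv\pm1\bmod h$ and $\max\leq2/h$ leave $A\in\{4,6,14\}$ for $h=5$, and $A=6$ for $h=7$. In particular $h$ is odd, so $e=h$. For $A=4$ and $A=6$ every unit attains the maximum. Now \eqref{small} gives the stated list.
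\end{proof}

\begin{lemma}\label{sporadic}
Under the hypotheses of Lemma \ref{list}, the base is $S^2(6,60,60)$.
\end{lemma}

\begin{proof}
Number the indices so that the block is $\{1,2\}$ and $a_1\geq a_2$. By Lemma \ref{list}, $a$ is even.

Suppose first that $4\nmid a$. Apply \eqref{invariance} to the connected coherent divisor $2e$, with $L=4e$. The sum \eqref{Z} runs over $\gamma=c,c+2e$, and $\eta^{2e}=\ii$. If $|F|=1$, then $y$ and $y_3$ are odd. The contribution of one of the monomials $\eta^{(y\pm y_3)\gamma}$ cancels and that of the other doubles. Hence $|Z_L(c)|=1/|\sin(\pi c/2e)|$, and $|Z_L(k)|<|Z_L(1)|$. In the case $(5;6,6)$, $y$ is even and we can take $y_3=y_4=7$. Then
$$|Z_{20}(c)|=\frac{|\sin^2(7\pi c/20)\pm\cos^2(7\pi c/20)|}{\sin^2(\pi c/10)}.$$
This exceeds $6$ at $c=1$, and is less than $2$ at $c=k\equiv\pm3\bmod10$. Both cases contradict \eqref{invariance}. Therefore $4\mid a$.

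By \eqref{euler}, a prime $p$ has the same exponent in $a_1$ and $a_2$, unless the larger of the two is the exponent of $p$ in the denominator of $\sum_{j\in F}b_j/a_j$. Since $4\mid a$, the ratio $a_1/a_2$ lies in $\{1,2,4\}$, $\{1,3\}$ or $\{1,7\}$, according as $a_3$ is $4$, $6$ or $14$. Multiplying \eqref{euler} by $a_1$ gives $b_1+b_2a_1/a_2\equiv0\bmod e$, and coherence gives $b_1\equiv\pm b_2\bmod e$. Hence $a_1/a_2\equiv\pm1\bmod e$.

If $a_1\neq a_2$, this leaves only $e=5$, $a_3=4$ and $a_1=4a_2$ with $a_2$ odd. Then $20$ is connected and coherent, with $c=c_1$, and has no free index. As $5$ divides $20^\flat$, this contradicts Lemma \ref{list}.

So $a_1=a_2$ and $\nu_1=-\nu_2$. At the odd levels $r=eN$ used in Lemma \ref{list} we may take $y=0$, and then $2z\equiv-X\bmod r$. In the cases $(5;4)$, $(7;6)$ and $(5;14)$, put $u=1$, $1$ and $5$, respectively. Choose $N$ large with $ur\equiv1\bmod2a_3$. Then $x_3=(ur-1)/a_3$ is even, so $X=x_3-1$ is odd. Also $X\geq N$, because $ue>a_3$. The two integers $(X\pm N)/2$ contradict \eqref{one_point}.

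Thus $e=5$, all free $a_j$ equal $6$, and $20\mid a_1=a_2$. We have
$$b_1+b_2=-\frac{a_1}{6}\sum_{j\in F}b_j.$$
If $4\mid b_1+b_2$, then $20\mid b_1+b_2$, so $20$ is connected and coherent. Since $\gcd(20,a_3)=2$, this contradicts Lemma \ref{even_free}. Hence $\sum_{j\in F}b_j$ is odd and $8\nmid a_1$. It follows that $|F|=1$, that $a_1=12t$ with $t$ an odd multiple of $5$, and that $b_1+b_2=-2tb_3$. So $t$ is connected and coherent, and $k\not\equiv\pm1\bmod t$. Lemma \ref{list} gives $t=5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_criterion}]
Suppose that the base is not $S^2(6,60,60)$. Let $k$ be invisible and let $e$ be connected and coherent. If $e$ is odd or divisible by $4$, Lemmas \ref{even_free} and \ref{sporadic} give $k\equiv\pm1\bmod e^\flat$. If $e\equiv2\bmod4$, apply this to $e/2$ and use that $k$ is odd. So $k$ is compatible.

Conversely, let $k$ be compatible. If all coherent divisors $e\geq3$ are connected, then $k$ is invisible by Lemmas \ref{reduction} and \ref{sufficient}. If $f$ has a fixed point or $d$ is a prime power, then $n=0$ or some $a_j$ equals $a$. So every divisor $e\geq3$ of $a$ is connected. This proves (1).

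In general, let $e$ be coherent, and let $p^v\geq3$ be the exact power of a prime dividing $e$. Then $p^v$ is connected, and it is coherent by Lemma \ref{blocks}(3). So $k\equiv\pm1$ modulo $p^v$, or modulo $2^{v-1}$ if $p=2$. Hence $k^2\equiv1\bmod e$, and $k^2$ is invisible by Lemma \ref{sufficient}. This proves (2).

Finally, let $g=0$ and $(a_1,a_2,a_3)=(60,60,6)$. The equation $b_1+b_2+10b_3=0$ gives
$$b_1\equiv-b_2\bmod5,\qquad b_1\equiv b_2\bmod12,\qquad b_1\equiv b_3\bmod6.$$
So $15$, $20$ and $60$ are not coherent. The divisor $12$ is connected and coherent with all $\nu_j=1$. Here $n-\sum\nu_j/a_j=14/5$, so $12^\flat=12$. By Lemma \ref{list}, every invisible $k$ is $\pm1$ modulo $12$.

For the converse, Lemma \ref{sufficient} leaves only the moduli with $\gcd(L,60)=5$. For these, $L=r=5N$ is odd and we may take $y=0$. The summand of \eqref{Z} is then $\pm\sum_v\omega^{v\gamma}$, over certain integers $v$ with $|v|\leq(r+1)/6-1<N$. Summation over $\gamma$ kills every $v$ not divisible by $N$, that is, every $v\neq0$. So $Z_L(c)$ does not depend on $c$.
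\end{proof}

\section{Examples}\label{Sec-examples}

The first two examples prove Theorem \ref{main_orders}.

\begin{example}[Indistinguishable families of every order]
Let $d\geq5$, $d\neq6$, and $g\geq0$. Choose $x$ congruent to $2$ modulo the odd part of $d$, and to $5$ modulo the largest power of $2$ dividing $d$. Let $f$ be a map of order $d$ with symbol
$$(g;(d,1),(d,1),(d,-1),(d,-1),(d,x),(d,-x)).$$
The surface has genus $dg+2d-2$. All the $a_j$ are equal, so a divisor $e$ is coherent exactly when $x\equiv\pm1\bmod e$. This fails if $e$ is divisible by $8$, $9$, $12$, or a prime $p\geq5$. Thus every coherent divisor lies in $\{1,2,3,4,6\}$. Every unit is $\pm1$ modulo these numbers, so every $k$ is invisible by Lemma \ref{sufficient}.

Among the $c_j$, the class $\pm1$ occurs four times and one other class occurs twice. Hence $M_{f^k}\cong M_{f^l}$ only if $k\equiv\pm l\bmod d$.
\end{example}

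\begin{example}[Pairs distinguished by $\SO(3)$ invariants]
Let $h$ be the odd part of $d$. If $h\leq3$, then $\gcd(L,a)\in\{1,3\}$ for all odd $L$. By Lemma \ref{sufficient} and Galois conjugation, no $\SO(3)$ invariant distinguishes a pair of order $d$.

If $h\geq5$, take the symbol $(g;(d,1),(d,1),(d,-1),(d,-1))$ from \cite[Example 5.2]{Liu}. By \eqref{Z}, $t_h(M_{f^k})$ is a positive constant times $|\sin(\pi k/h)|^{-2m}$. It distinguishes $f$ from $f^k$ whenever $k\not\equiv\pm1\bmod h$, and such units $k$ exist.
\end{example}

\begin{example}[The sporadic pair]\label{ex_sporadic}
The symbol $(0;(60,1),(60,-11),(6,1))$ describes a map $f$ of order $60$ in genus $25$. The divisor $5$ is connected and coherent, so $13$ is not compatible. Nevertheless $13$ is invisible, by Theorem \ref{main_criterion}. The pair is nontrivial, since $13\cdot\{1,49\}=\{13,37\}$ differs from $\pm\{1,49\}$ modulo $60$.
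\end{example}

\begin{example}[A disconnected divisor]
Consider a map of order $15$ with symbol
$$(0;(3,1),(3,1),(3,-2),(5,1),(5,1),(5,1),(5,1),(5,-4)).$$
The exponent $4$ is compatible. The coherent divisor $15$ has two blocks, each of charge $\pm1$. By Theorem \ref{main_charge}, $4$ is not invisible. So Theorem \ref{main_criterion}(1) fails without its hypothesis.
\end{example}

\appendix

\section{Disconnected divisors}\label{Sec-charge}

\begin{proof}[Proof of Theorem \ref{main_charge}]
For a block $B$ of an odd coherent divisor, $e_B$ is itself connected and coherent. So a compatible $k$ is congruent to a sign $\kappa_B$ modulo $e_B$.

Assume that $k$ satisfies the stated conditions. Let $L$ be a modulus with $e=\gcd(L,a)$ coherent. As $4\nmid a$, the blocks of $e$ are those of its odd part. After changing the sign of $k$, we may assume $\kappa_B=1$ for all blocks of nonzero charge. If $\alpha_B=0$, then $B$ contains an even number of indices with $a_j$ even. So $2E_B$ is even, and $y_B=0$ solves \eqref{y}. Replacing $c_0$ by $-c_0$ in the factor of such a block in \eqref{general} only multiplies it by $(-1)^{|B|}$. Hence $t_L(M_f)=t_L(M_{f^k})$, and $k$ is invisible.

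Conversely, let $k$ be invisible. It is compatible by Theorem \ref{main_criterion}. Suppose that some charged pair has $\kappa_B=1$ and $\kappa_{B'}=-1$. The divisor $e=e_Be_{B'}$ is coherent, and its blocks are exactly $B$ and $B'$. Take $L$ odd with $\gcd(L,a)=e$, and write $y_B=2x$ and $y_{B'}=2x'$.

Let $G(\gamma)$ be the summand of \eqref{general} for $f$. It vanishes unless $\epsilon\gamma\equiv c_0\bmod e_B$ and $\epsilon'\gamma\equiv c_0\bmod e_{B'}$ for some signs $\epsilon,\epsilon'$. In that case, up to a constant phase,
$$G(\gamma)=w(\gamma)\,\omega^{(\epsilon x+\epsilon'x')\gamma}$$
with $w(\gamma)$ real and nonzero. Up to a constant sign, the summand $G'$ for $f^k$ is obtained by replacing $x'$ with $-x'$.

(1) Take $L=e$. Let $c'$ be congruent to $c_0$ modulo $e_B$ and to $-c_0$ modulo $e_{B'}$. The sum for $f$ is $2G(c_0)+2G(c')$, and similarly for $f^k$. Equality of the absolute values means
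$$\mathrm{Im}\,\omega^{x(c_0-c')}\cdot\mathrm{Im}\,\omega^{x'(c_0+c')}=0.$$
Since $\omega$ has odd order $e$, this says that $e_{B'}\mid x$ or $e_B\mid x'$. The integers $a_B$ and $e_{B'}$ are coprime, so \eqref{y} gives $x\equiv\alpha_B\bmod e_{B'}$. Likewise $x'\equiv\alpha_{B'}\bmod e_B$. Both alternatives are excluded by assumption (1).

(2) The difference $t_L(M_f)-t_L(M_{f^k})$ is a positive multiple of
\begin{equation}\label{exp_sum}
\sum_{1\leq\gamma,\delta<L/2}\mathrm{Re}\Big(G(\gamma)\overline{G(\delta)}-G'(\gamma)\overline{G'(\delta)}\Big).
\end{equation}
Each term depends on $g$ only through the factor $(4\sin(\pi\gamma/L)\sin(\pi\delta/L))^{-2g}$. Fix a positive $\gamma\equiv c_0\bmod e$, and put $\delta=\gamma+a$. By \eqref{y}, the two real parts in this term have absolute values
$$|w(\gamma)w(\delta)|\cdot\big|\cos\big(\pi a(\alpha_B\pm\alpha_{B'})/L\big)\big|.$$
These differ for large $L$, because $\alpha_B\alpha_{B'}\neq0$.

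For large $L$, no other unordered pair $\{\gamma',\delta'\}$ in \eqref{exp_sum} has the same product of sines. Indeed, such a pair satisfies $4\gamma'\delta'\leq\pi^2\gamma\delta$, so there are only finitely many candidates. If one occurred for infinitely many $L$, we would have $\sin\gamma\theta\sin\delta\theta=\sin\gamma'\theta\sin\delta'\theta$ identically in $\theta$, and hence $\{\gamma',\delta'\}=\{\gamma,\delta\}$.

Fix such a large $L$. Then \eqref{exp_sum} is a nontrivial linear combination of exponential functions of $g$ with distinct positive bases. It is therefore nonzero for all large $g$. There are finitely many charged pairs and finitely many classes $k\bmod a$, so a single bound on $g$ serves for all of them. Beyond this bound we have a contradiction.
\end{proof}

\end{document}
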